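\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{prob}[lem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\title{Strong corks of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $n\in\{2,3,\dots,\infty\}$ we give a contractible Stein 4-manifold with an action of the cyclic group of order $n$ on its boundary, such that no nontrivial element extends to a diffeomorphism of any homology ball. Odd orders are detected by a new obstruction for surgeries on periodic alternating knots. For infinite order we prove that all nonzero powers of Gompf's figure-eight cork twist are strong. We also construct a weakly equivariant Stein cork for every finite group.
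\end{abstract}
\maketitle

\section{Introduction}
\subsection{Corks and strong corks.}
Manifolds are smooth and oriented, and a homology ball is a compact 4-manifold with the integral homology of $B^4$. A \emph{cork} is a compact contractible 4-manifold $C$ with a diffeomorphism $g$ of $\partial C$ that does not extend smoothly over $C$. If $C\subset X$, the \emph{twist} of $X$ by $g$ is $(X-\operatorname{int}C)\cup_gC$. Any two homeomorphic closed simply connected 4-manifolds differ by such a twist \cite{CFHS,Mat}.

Lin, Ruberman and Saveliev \cite{LRS} discovered that for the Akbulut cork \cite{A} the failure to extend is a property of the boundary alone.

\begin{defn}
A diffeomorphism of a homology sphere $Y$ is \emph{strong} if it does not extend to a diffeomorphism of any homology ball bounded by $Y$.
\end{defn}

The extension is not required to have finite order. Note that $g$ is strong as soon as some power of $g$ is strong.

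\subsection{Corks of order $n$.}
Write $\Z_n=\Z/n\Z$ and $\Z_\infty=\Z$. An embedding $C\subset X$ is \emph{effective} for a group of diffeomorphisms, or of mapping classes, of $\partial C$ if the corresponding twists of $X$ are pairwise non-diffeomorphic.

Tange \cite{Tan} constructed Stein corks of every finite order. Auckly, Kim, Melvin and Ruberman \cite{AKMR} obtained Stein corks with effective embeddings for all finite subgroups of $SO(4)$; see \cite{Mas,MSc} for further developments. Gompf \cite{G} found corks of infinite order, and Teng \cite{Te} recently proved that the simplest of them is Stein.

The order $n$ examples of \cite{Tan,AKMR} are not strong. The rotation of Tange's $\partial C_{n,m}$ extends over his contractible manifold $X_{n,m}(0,\dots,0)$, which has the same boundary. Likewise, the corks of \cite{AKMR} are made by altering the interior of a contractible manifold on which the group acts.

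On the other hand, many strong involutions are known \cite{DHM,ADMT,Mu}, including those of Tange's order two corks $C(m)$. Dai, Mallick and Zemke \cite{DMZ} showed that the odd powers of Gompf's twist are strong for a large class of knots. These results rest on Floer theory with $\F_2$ coefficients.

\subsection{Aims.}
We want to prove Tange's existence theorem with the conclusion ``does not extend over $C$'' replaced by ``is strong'', and to include $n=\infty$. To our knowledge, there was no previous example of a strong diffeomorphism of odd order on the boundary of a contractible manifold. Nor was there one of infinite order whose nonzero powers are all strong.

\subsection{Results.}
\begin{thm}\label{main}
For every $n\in\{2,3,\dots\}\cup\{\infty\}$ there are a compact contractible Stein 4-manifold $C$ and an orientation-preserving action of $\Z_n$ on $\partial C$ such that:
\begin{enumerate}
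\item every nontrivial element of $\Z_n$ is strong;
\item $C$ has an effective embedding in a closed simply connected 4-manifold.
\end{enumerate}
\end{thm}

A knot $J\subset S^3$ has \emph{period} $n$ if it is invariant under the rotation by $2\pi/n$ about an unknotted axis $A$ disjoint from $J$. The rotation induces a $\Z_n$-action on each integral surgery on $J$. Elements of odd order are detected by the following obstruction.

\begin{thm}\label{obs}
Let $J$ be an alternating knot of signature zero and prime period $p$, with $|\mathrm{lk}(J,A)|\ge2$. Let $\tau$ be a generator of the induced action on $Y=S^3_{+1}(J)$. Suppose that $Z$ is a compact 4-manifold with $\partial Z=Y$, $H_1(Z;\Z)=0$ and intersection form $k\langle-1\rangle$, $k\ge0$. Then $\tau$ does not extend to a diffeomorphism of $Z$ acting trivially on $H_2(Z;\Z)$. In particular, $\tau$ is strong.
\end{thm}

For odd $n$ this gives explicit Stein examples satisfying (1) with irreducible boundary (Corollary~\ref{odd}). When $n$ is even, the strongness of the element of order two is deduced from \cite{ADMT}. The case $n=\infty$ follows from the next theorem.

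\begin{thm}\label{inf}
Let $(C,f)$ be Gompf's cork made from the figure-eight knot. Then $f^m$ is strong for every $m\ne0$.
\end{thm}

\subsection{Other finite groups.}
Most finite groups act effectively on no homology sphere. For these one asks only for a homomorphism to the mapping class group of the boundary, that is, for a weakly equivariant cork \cite{AKMR}. Masuda \cite{Mas} constructed such corks for finite solvable groups. We remove the solvability assumption and add strongness.

\begin{thm}\label{weak}
For every finite group $G$ there are a compact contractible Stein 4-manifold $C$, a homomorphism $G\to\pi_0\mathrm{Diff}(\partial C)$, and an embedding of $C$ in a closed simply connected 4-manifold which is effective for $G$. Moreover, every element of $G$ whose order is not a power of $2$ is strong.
\end{thm}

\section{The 4-manifolds $C_K$ and periodic knots}
\subsection{Construction of $C_K$.}\label{CK}
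Let $P$ be the exterior of a knot $K\subset S^3$, and let $-K$ be the reversed mirror image of $K$. Define $C_K$ by attaching a 2-handle to $[-1,1]\times P$ along a meridian in $\{1\}\times P$, with framing $-1$. This is Gompf's manifold $C(K,-1)$. It is contractible, its boundary is $S^3_{+1}(K\#-K)$, and this boundary is irreducible \cite{G}.

Let $f$ be the diffeomorphism of $\partial C_K$ which rotates $\{w\}\times\partial P$ in the longitudinal direction through the angle $(w+1)\pi$, and is the identity elsewhere. For the figure-eight knot, $(C_K,f)$ is the cork of Theorem~\ref{inf}.

\subsection{A Stein structure.}
For the figure-eight knot the next statement is due to Teng \cite{Te}. The proof below uses the Thurston-type construction of almost Stein structures on fibrations from \cite{LVW}.

\begin{prop}\label{stein}
If $K$ is fibered, then $C_K$ admits a Stein structure.
\end{prop}
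\begin{proof}
Let $t\colon P\to S^1$ be the fibration. Choose a lift $v$ of $\partial_t$ which is tangent to $\partial P$ and whose orbits there are meridians. Choose a metric on the fibers, with associated complex structure $j$. Let $\psi\colon P\to\R$ solve $\Delta\psi=1$ on each fiber with $\psi|_{\partial P}=0$. Then $\psi$ is fiberwise strictly subharmonic and negative in the interior, and its outward derivative along $\partial P$ is positive.

Let $s$ be the first coordinate on $\R\times P$, and extend $j$ to an almost complex structure by $j\partial_s=v$. For a constant $c>0$ put
\[
\rho=\psi+cs^2,\qquad \alpha=-d\rho\circ j=-d\psi\circ j+2cs\,dt .
\]
The form $-d(d\psi\circ j)$ is positive on the fibers and independent of $s$. The form $ds\wedge dt$ is nonnegative on complex lines and vanishes only on the vertical ones. Hence $d\alpha$ tames $j$ when $c$ is large.

The domain $\Omega=\{\rho\le0\}$ is $[-1,1]\times P$ with its corners smoothed. Perturb $\rho$ slightly in the interior of $\Omega$ so that it is Morse, keeping $\alpha=-d\rho\circ j$. The Liouville field $\xi$ satisfies $d\rho(\xi)=\alpha(j\xi)=d\alpha(\xi,j\xi)$, and $|\xi|$ is comparable to $|d\rho|$. So $\xi$ is gradient-like for $\rho$, and $\Omega$ is a Weinstein domain.

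Along $\{0\}\times\partial P$ the contact planes are spanned by $\partial_s$ and $v$. Thus a meridian in this torus is Legendrian, and its contact framing is the framing by parallel meridians. A Weinstein handle attached along it has framing $-1$. Therefore $C_K$ is Weinstein, and so it is Stein by \cite[Theorem 1.1]{CE}.
\end{proof}

\subsection{Actions on traces.}\label{trace}
Let $J$ have period $n$, and let $T_k(J)$ denote $B^4$ with a 2-handle attached along $J$ with framing $k$. The preimage of a Seifert longitude of the quotient knot is an invariant Seifert longitude of $J$. Hence, in coordinates on $\nu J=S^1\times D^2$ given by the framing $k$, the rotation is
\[
(z,w)\longmapsto(\eta z,\eta^{\pm k}w),
\]
where $\eta$ is a primitive $n$th root of unity. This formula extends the linear action on $B^4$ over $T_k(J)$. The extension acts trivially on homology, and it fixes the cocore pointwise if $n\mid k$. Its restriction to the boundary is the induced action on $S^3_k(J)$.

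\subsection{The knots $J_n$.}\label{knots}
Let $n\ge3$ be odd, put $\ell=n+2$, and consider the $\ell$-braid
\[
\gamma=\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots\sigma_{\ell-2}\sigma_{\ell-1}^{-1}.
\]
Since $\gcd(n,\ell)=1$, the closure $L_n$ of $\gamma^n$ is a knot, called a Turk's head knot. It is alternating, and it is fibered because the braid is homogeneous \cite{St}. It has period $n$ about the braid axis, which it links $\ell$ times.

Conjugation by the half twist sends $\sigma_i$ to $\sigma_{\ell-i}$. As $\ell$ is odd, it sends $\gamma$ to $\gamma^{-1}$. Hence $L_n=-L_n$.

Tie a small copy of $L_n$ into $L_n$ at each point of a $\Z_n$-orbit, equivariantly, and call the result $J_n$. This knot still has period $n$ and linking number $\ell$ with the axis. Since $n+1$ is even,
\[
J_n=\#^{n+1}L_n=K_n\#-K_n,\qquad\text{where } K_n=\#^{(n+1)/2}L_n .
\]
So $J_n$ is alternating and slice, and $K_n$ is fibered. The last decomposition pairs the central copy of $L_n$ with one of the $n$ small copies, and so it does not respect the action.

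\section{Proofs of the main results}
\subsection{Input from Floer theory.}
In this subsection and the next, $G=\Z_p$ and equivariant cohomology has coefficients in $\F_p$. Let $M$ be a rational homology sphere with a $G$-action preserving a spin$^c$ structure $\ft$, and fix an invariant metric. The lifts of elements of $G$ to the spinor bundle that preserve a flat reference connection form a group $\Gamma\cong S^1\times G$. We use the following results.

\smallskip
\noindent(F1) Manolescu's Floer spectrum $\cS(M)$ for this metric \cite{Man} is a $\Gamma$-spectrum whose $S^1$-fixed part is $S^0$. Its $S^1$- and $\Gamma$-equivariant cohomologies, with the usual degree shift, are denoted by $HSW^*(M,\ft)$ and $HSW_G^*(M,\ft)$. There is a Borel spectral sequence \cite[Theorem 1.1]{BH}
\[
E_2^{a,q}=H^a(BG;HSW^q(M,\ft))\Longrightarrow HSW_G^{a+q}(M,\ft).
\]

\noindent(F2) Let $(W,\s)$ be a cobordism from $M_1$ to $M_2$ with $b_1=b_2^+=0$. We allow an empty end, with $\cS(\emptyset)=S^0$. The relative Bauer--Furuta invariant is a stable $S^1$-map $\Sigma^D\cS(M_1)\to\cS(M_2)$, where $D$ is the Atiyah--Patodi--Singer index of the Dirac operator. It is an equivalence on $S^1$-fixed parts. Up to homotopy it does not depend on the metric and connection in the interior of $W$ \cite{Man,Kh}. The induced map on $HSW^*$ lowers degree by $(c_1(\s)^2+b_2(W))/4$.

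If $G$ acts on $W$ preserving $\s$, then $D$ is a virtual representation of $\Gamma$ of $S^1$-weight one, and the map is $\Gamma$-equivariant \cite[Section 4]{BH}.

\smallskip
\noindent(F3) $HSW^q(M,\ft)$ is dual to $HF^+_q(M,\ft;\F_p)$ \cite{LM,KLT}. We use this only as an isomorphism of graded vector spaces.

\begin{lem}\label{van}
Let $K$ be an alternating knot of signature zero, let $N$ be large, and put $M=S^3_{-N}(K)$. Let $\ft$ be the restriction to $M$ of a spin$^c$ structure on $T_{-N}(K)$ whose Chern class takes the value $\pm N$ on a generator of $H_2$. Then $HSW^q(M,\ft)=0$ for $q<(1-N)/4$.
\end{lem}
\begin{proof}
By \cite[Section 4]{OS1}, $HF^+_{r+(1-N)/4}(M,\ft)$ is the homology in degree $r$ of the quotient complex $C\{i\ge0,\ j\ge0\}$ of $CFK^\infty(K)$. Filter this complex by $i+j$. The $(i,j)$ summand of the associated graded complex has homology $\widehat{HFK}(K,j-i)$, shifted up by $2i$. By \cite[Theorem 1.3]{OS2}, this lies in degree $(j-i)+2i=i+j\ge0$. So the homology vanishes in negative degrees, over $\Z$ and hence over $\F_p$. Now apply (F3).
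\end{proof}

\subsection{The obstruction for periodic knots.}
An extension of $\tau$ will give an invariant Floer class of the lowest possible degree. Such a class lifts to equivariant cohomology, even though the extension need not be periodic. The standard comparison of Euler classes then forces two equivariant indices to agree, and the fixed point formula shows that they do not.

\begin{proof}[Proof of Theorem~\ref{obs}]
Suppose that $\tau$ extends to a diffeomorphism of $Z$ acting trivially on $H_2(Z)$. We may assume that the extension is a product near $Y$. Put $\ell=|\mathrm{lk}(J,A)|$.

\smallskip
\noindent\emph{Step 1: a closed definite manifold.}
Let $\bar J$ be the mirror image of $J$, so that $\partial T_{-1}(\bar J)=-Y$. Let $N$ be a large multiple of $p$. Blow up $T_{-1}(\bar J)$ equivariantly $N-1$ times, each time at the fixed point on the proper transform of the core of the 2-handle. Call the result $V$.

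The group $H_2(V)$ has an orthogonal basis $e_0,\dots,e_{N-1}$ of classes of square $-1$, and $G$ acts trivially on it. A smaller copy of $B^4$, together with a neighborhood of the final proper transform, forms an invariant submanifold
\[
W=T_{-N}(\bar J)\subset\operatorname{int}V .
\]
It carries the action of Section~\ref{trace}, and $H_2(W)$ is generated by $S=e_0-e_1-\dots-e_{N-1}$.

Put $X=Z\cup V$, $M=\partial W$ and $Z'=X-\operatorname{int}W$. Then $b_1(Z')=b_2^+(Z')=0$. The extension over $Z$ and the map $\tau$ on $V$ form a diffeomorphism $\Phi$ of $X$. It acts trivially on homology. As $H_1(X)=0$, it preserves every spin$^c$ structure.

Let $e$ be the sum of a standard basis of $H_2(Z)$, and define $\s_\pm$ on $X$ by $c_1(\s_\pm)=PD(e\pm S)$. These two structures differ by $PD(S)$, which is supported in $W$. So they have a common restriction $\s'$ to $Z'$, and a common restriction $\ft$ to $M$. Put $d=(1-N)/4$. Since $c_1(\s_\pm)^2+b_2(X)=0$, we have
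\begin{equation}\label{deg}
\frac{c_1(\s_\pm|_W)^2+b_2(W)}4=d,\qquad \frac{c_1(\s')^2+b_2(Z')}4=-d .
\end{equation}
Identify the spinor bundles of $\s_\pm$ near $M$, and let $D_\pm$ be their $\Gamma$-equivariant Dirac indices on $W$.

\smallskip
\noindent\emph{Step 2: an invariant class.}
Regard $Z'$ as a cobordism from $M$ to $\emptyset$. Its Bauer--Furuta invariant is a stable $S^1$-map $\Theta$ from $\cS=\cS(M)$ to a sphere. By \eqref{deg}, the pullback of the Thom class is an element $\theta\in HSW^d(M,\ft)$.

The gauge group of $M$ is connected. Hence $\Phi|_{Z'}$ has a lift to the spinor bundle of $\s'$ which agrees near $M$ with a lift $\tilde\tau\in\Gamma$ of $\tau$. This lift identifies the Seiberg--Witten map of $Z'$, for a given metric and connection, with the map for their pullbacks. The two choices agree near $M$. By (F2), $\Theta\circ\tilde\tau$ is therefore stably homotopic to $\Theta$, up to a linear automorphism of the target sphere. Thus $\tau^*\theta=\pm\theta$. Since $(\tau^*)^p=1$ and the coefficients are $\F_p$, it follows that $\tau^*\theta=\theta$.

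By Lemma~\ref{van}, the spectral sequence in (F1) vanishes below the row $q=d$. So $\theta\in E_2^{0,d}$ survives, and it is the image of a class $\tilde\theta\in HSW^d_G(M,\ft)$.

\smallskip
\noindent\emph{Step 3: $D_+=D_-$.}
Choose a large complex representation $E$ of $\Gamma$ of $S^1$-weight one. Then $E_\pm=D_\pm+E$ are genuine representations, of the same dimension $m$, and we have the inclusion $\iota\colon S^0\to\Sigma^E\cS$ of the $S^1$-fixed part. Regard $\theta$ and $\tilde\theta$ as classes on $\Sigma^E\cS$ by the Thom isomorphism. By \eqref{deg} they have degree $2m$. Since $\Theta$ is an equivalence on fixed parts, $\iota^*\theta=\pm U^m$ in $H^*(BS^1)=\F_p[U]$. In particular $\iota^*\tilde\theta\ne0$.

By (F2), the fillings $(W,\s_\pm)$ give $\Gamma$-maps $\Psi_\pm\colon S^{E_\pm}\to\Sigma^E\cS$. For degree reasons, $\Psi_\pm^*\tilde\theta$ is a constant $c_\pm\in\F_p$ times the Thom class of $E_\pm$. Restricting to the $S^1$-fixed parts, where $\Psi_\pm$ are equivalences, we see that each of $c_+e(E_+)$ and $c_-e(E_-)$ equals $\iota^*\tilde\theta$ up to sign. So the Euler classes $e(E_+)$ and $e(E_-)$ are proportional.

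These classes lie in the polynomial subring $\F_p[U,x]$ of $H^*(B\Gamma)$, where $x$ is the Chern class of a faithful character of $G$. A representation on which $G$ has weights $a_1,\dots,a_m$ has Euler class $\prod_i(U+a_ix)$. By unique factorization $E_+\cong E_-$, and so $D_+=D_-$.

\smallskip
\noindent\emph{Step 4: $D_+\ne D_-$.}
On $W$ we have $\s_+=\s_-\otimes L$, where $L$ is a $G$-equivariant line bundle with an invariant trivialization near $M$. The map $H^2(W,M;\Z)\to H^2(W;\Z)$ is injective, so the relative Chern class of $L$ is $PD(S)$.

Let $g\in G$ be the rotation by $2\pi/p$. Since $p\mid N$, its fixed set in $W$ consists of two disks. One is the disk $\Delta_1\subset B^4$ bounded by the axis, with normal angle $2\pi/p$. The other is the cocore $\Delta_2$, with normal angle $2\pi a/p$ for some $a$ prime to $p$. Both disks meet $M$, so $g$ acts trivially on $L$ over them. The relative degrees of $L$ on them are $S\cdot\Delta_1=\pm\ell$ and $S\cdot\Delta_2=\pm1$.

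Apply the equivariant Atiyah--Patodi--Singer theorem \cite{Do} to a lift $\tilde g\in\Gamma$. The boundary terms for $D_+$ and $D_-$ are equal. On $\Delta_i$, the integrand for $D_+$ is the integrand for $D_-$ multiplied by $1+c_1(L)$. The degree zero part of the latter integrand is a constant of modulus $1/|2\sin(\beta/2)|$, where $\beta$ is the normal angle. Hence
\[
\operatorname{tr}(\tilde g|D_+)-\operatorname{tr}(\tilde g|D_-)
=\frac{\varepsilon_1\,\ell}{2\sin(\pi/p)}+\frac{\varepsilon_2}{2\sin(\pi a/p)},
\qquad|\varepsilon_1|=|\varepsilon_2|=1 .
\]
This is nonzero, because $\ell\ge2$ and $|\sin(\pi a/p)|\ge\sin(\pi/p)$. We have contradicted Step 3.
\end{proof}

\begin{cor}\label{odd}
Let $n\ge3$ be odd. Then $C_{K_n}$ is a contractible Stein manifold with irreducible boundary $S^3_{+1}(J_n)$, and every nontrivial element of the induced $\Z_n$-action is strong.
\end{cor}
\begin{proof}
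The first assertion follows from Sections~\ref{CK} and~\ref{knots} and Proposition~\ref{stein}. Every nontrivial element has a power of prime order, and Theorem~\ref{obs} applies to that power.
\end{proof}

\subsection{Infinite order.}
For a closed 4-manifold $X$ with $b_2^+>1$ and a class $B\in H_2(X;\Z)$, put
\[
\mathcal P(X,B)=\sum_{\s}SW_X(\s)\,u^{\langle c_1(\s),B\rangle}\in\Z[u^{\pm1}],
\]
where the sum is over the spin$^c$ structures of formal dimension zero. We use three known results.

\smallskip
\noindent(S1) If $X$ has $H_1(X;\Z)=0$ and the intersection form of the $K3$ surface, then the invariant of its spin structure is odd \cite{MSz}. The other spin$^c$ structures occur in conjugate pairs. So the value of $\mathcal P(X,B)$ at $u=1$ is odd.

\smallskip
\noindent(S2) Let $F_\pm\subset X$ be disjoint oriented tori of square zero, and put $X^\circ=X-\nu(F_+\cup F_-)$. Let $X^\sharp$ be the self fiber sum, obtained by gluing the two components of $\partial X^\circ$. Suppose that $B\cdot F_+=B\cdot F_-=b>0$, and that $B^\sharp\in H_2(X^\sharp)$ has the same image as $B$ in $H_2(X^\circ,\partial X^\circ)$. Then
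\[
\mathcal P(X^\sharp,B^\sharp)\equiv(u^b-u^{-b})^2\,\mathcal P(X,B)\pmod 2 .
\]
This is Taubes's product formula \cite[Theorem 1.1]{Tau}, with the auxiliary class dual to $B$. One applies it to the self-gluing of $X^\circ$, and to the filling of $X^\circ$ by two copies of $T^2\times D^2$, each of which contributes the factor $u^b/(1-u^{2b})$.

\smallskip
\noindent(S3) Let $\cE$ be a compact 4-manifold with $\partial\cE=T^3$ and $b_2^+>1$, and let $B\in H_2(\cE)$. Write $\cE(\gamma)$ for the filling by $T^2\times D^2$ in which $\gamma$ bounds a disk. If $\omega,\lambda$ are part of a basis of $H_1(T^3)$, then by \cite{MMS}
\[
\mathcal P(\cE(\omega+k\lambda),B)=\pm\mathcal P(\cE(\omega),B)\pm k\,\mathcal P(\cE(\lambda),B).
\]

The combined use of (S2) and (S3) comes from \cite{FS}, and the embedding below is modeled on that of \cite{G}. The additional point is that (S1) depends only on homology, so it still applies when the cork is replaced by a homology ball.

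\begin{proof}[Proof of Theorem~\ref{inf}]
\emph{Step 1: the cork in a $K3$ surface.}
Give $T^3=(\R/\Z)^3$ coordinates $(x,y,z)$, and form
\[
R=N_-\cup([-2,2]\times T^3)\cup N_+ .
\]
Here $N_\pm$ are copies of the complement of a regular fiber in the elliptic surface $E(1)$. They are attached so that the fibers of $N_+$ are the $xy$-tori and the fibers of $N_-$ are the $xz$-tori. Every orientation-preserving diffeomorphism of $\partial N_\pm$ extends over $N_\pm$ \cite[Section 8.3]{GS}, so $R$ is the $K3$ surface.

Let $\Sigma$ be the $yz$-torus minus a small open disk about the origin. Consider the disjoint circles
\[
c_x=\{y=z=\tfrac14\},\quad c_y=\{x=0,\ z=\tfrac12\},\quad c_z=\{x=y=\tfrac12\}
\]
in $S^1\times\Sigma\subset T^3$. The circles $c_x,c_y$ are vanishing cycles of $N_+$, and $c_z$ is a vanishing cycle of $N_-$. Extend the vanishing disks along the neck. This gives disjoint $(-1)$-framed 2-handles $h_x,h_y,h_z$ in $R$, attached to $[-1,1]\times S^1\times\Sigma$ along $\{1\}\times c_x$, $\{1\}\times c_y$ and $\{-1\}\times c_z$.

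From this union delete neighborhoods of the cores of $h_y$ and $h_z$, extended by the annuli $[-1,1]\times c_y$ and $[-1,1]\times c_z$. What remains is $([-1,1]\times P)\cup h_x$, where $P$ is obtained from $S^1\times\Sigma$ by surgery on $c_y$ and $c_z$ with opposite framings $\pm1$. As shown in \cite[Section 2]{G}, $P$ is the figure-eight exterior, with meridian the $x$-circle and longitude $\partial\Sigma$. So we have embedded $C$ in $R$, and $f$ is the twist of $[-1,1]\times S^1\times\partial\Sigma$ in the direction of $\partial\Sigma$.

\smallskip
\noindent\emph{Step 2: the twist as a torus surgery.}
The tori and the annulus
\[
F_+=\{\tfrac32\}\times\{z=0\},\quad F_-=\{-\tfrac32\}\times\{y=0\},\quad
[-\tfrac32,\tfrac32]\times\{y=z=0\}
\]
are disjoint from $C$. Form the self fiber sum $R^\sharp$ along $F_\pm$, using a gluing which is a product with the $x$-circle and matches the two ends of the annulus. The annulus closes up to a torus $\mathbb T$. A neighborhood of $\mathbb T$ is the product of the $x$-circle and a solid torus, so $\mathbb T$ has square zero.

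Let $\cE=R^\sharp-\nu\mathbb T$. We may choose $\nu\mathbb T$ so that $C\subset\cE$ and
\[
C\cap\partial\cE=[-1,1]\times S^1\times\partial\Sigma .
\]
A basis of $H_1(\partial\cE)$ consists of the $x$-circle, the meridian $\lambda=\partial\Sigma$ of $\mathbb T$, and a longitude $\omega$ of the solid torus. Then $\cE(\lambda)=R^\sharp$. The twist $f$, extended by the identity over $\partial\cE$, sends $\omega$ to $\omega\pm\lambda$ and fixes $\lambda$. The manifold $R^\sharp$ has Euler characteristic $24$, signature $-16$ and $b_1\ge1$. Hence $b_2^+(R^\sharp)\ge4$ and $b_2^+(\cE)\ge3$.

Since $H^1(N_\pm)=0$, the map $H_2(T^3)\to H_2(R)$ is injective. So $F_+$ and $F_-$ are linearly independent, and some $B\in H_2(R)$ satisfies $B\cdot F_+=B\cdot F_-=b>0$. The part of $B$ outside $\nu F_\pm$ closes up to a class $B^\sharp\in H_2(R^\sharp)$. The torus $\{x=0\}\subset\partial\nu F_+$ meets $\mathbb T$ once. After adding a multiple of it to $B^\sharp$, we may assume that $B^\sharp\cdot\mathbb T=0$, so that $B^\sharp$ comes from $H_2(\cE)$. The hypothesis of (S2) still holds.

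\smallskip
\noindent\emph{Step 3: replacing the cork.}
Let $Z$ be a homology ball with $\partial Z=\partial C$. Replace $C$ by $Z$ to obtain $R_Z$, $R_Z^\sharp$ and $\cE_Z$. This changes neither homology groups nor intersection numbers. Moreover, $R_Z^\sharp=\cE_Z(\lambda)$ is the self fiber sum of $R_Z$ along $F_\pm$.

By (S1), $\mathcal P(R_Z,B)$ is nonzero mod $2$. By (S2), $\mathcal P(\cE_Z(\lambda),B^\sharp)\ne0$. By (S3), the diffeomorphism invariant $\sum_\s|SW(\s)|$ of $\cE_Z(\omega+k\lambda)$ tends to infinity with $|k|$.

Suppose that $f^m$ extends over $Z$. Extending further by the identity gives a diffeomorphism of $\cE_Z$ which sends $\omega$ to $\omega\pm m\lambda$ and fixes $\lambda$. Then the manifolds $\cE_Z(\omega+jm\lambda)$, $j\in\Z$, are all diffeomorphic. Hence $m=0$.
\end{proof}

\subsection{Boundary sums.}
Let $\bar C$ be formed by joining contractible manifolds $C_1,\dots,C_r$ to a central 4-ball by 1-handles, and put $Y_i=\partial C_i$. Call a diffeomorphism $g$ of $\partial\bar C$ \emph{split} if it preserves the central punctured 3-sphere and permutes the punctured $Y_i$. Such a map induces a diffeomorphism $\hat g$ of $\bigsqcup Y_i$, well defined up to isotopy.

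\begin{lem}\label{sum}
Let $g$ be split and let $p$ be an odd prime. Suppose that $\hat g^p$ is isotopic to the identity and that $\hat g$ preserves at least one $Y_i$. Suppose also that each preserved $Y_i$ is some $S^3_{+1}(J_m)$, on which $\hat g$ is isotopic to an element of order $p$ of the induced $\Z_m$-action. Then $g$ is strong.
\end{lem}
\begin{proof}
Suppose that $g$ extends over a homology ball. Attach 3-handles along the summing spheres and a 4-handle along the central 3-sphere. By the theorems of Smale and Cerf, the diffeomorphism extends over these handles. We obtain a manifold with boundary $\bigsqcup Y_i$ and $H_1=H_2=0$, over which $\hat g$ extends.

The components which are not preserved lie in orbits of length $p$. Cap each such orbit with $p$ copies of one contractible manifold, using $\hat g$ to transport the gluing map. The diffeomorphism extends over these caps because $\hat g^p$ is isotopic to the identity.

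Cap all but one of the preserved components with the traces $T_{-1}(\bar J_m)$. By Section~\ref{trace}, the diffeomorphism extends over them and acts trivially on their homology. The resulting manifold has $H_1=0$ and intersection form $k\langle-1\rangle$. This contradicts Theorem~\ref{obs}.
\end{proof}

Effective embeddings are supplied by the method of \cite{AKMR}. Let $G$ be a finite group. By \cite[Lemma 2.2]{AKMR} and its proof, there is a Stein cork $(\mathbb S,\sigma)$ with disjoint copies $\mathbb S_g$, $g\in G$, in a closed simply connected manifold $X$ with $b_2^+>1$, having the following property. The twists $X_g$ of $X$ along $\mathbb S_g$ have pairwise different numbers of Seiberg--Witten basic classes.

\begin{lem}\label{eff}
Suppose that $G$ acts on $\partial\bar C$ by split diffeomorphisms, possibly only up to isotopy. Suppose that all $C_i$ are Stein, and that they include copies $\mathbb S_g$, $g\in G$, of $\mathbb S$ whose boundaries are permuted by left multiplication through identity maps. Then $\partial\bar C$ bounds a contractible Stein manifold $C$ with an embedding in a closed simply connected 4-manifold which is effective for $G$.
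\end{lem}
\begin{proof}
Embed the $\mathbb S_g$ in $X$ as above, and embed each remaining $C_i$ in its double, which is a homotopy 4-sphere. Joining these pieces to a ball embeds $\bar C$ in the connected sum of $X$ and the doubles.

Let $C$ be obtained from $\bar C$ by twisting a slightly shrunken copy of $\mathbb S_1$, and twist the ambient manifold accordingly. Then $\partial C=\partial\bar C$. The manifold $C$ is again a boundary sum of the $C_i$, so it is contractible and Stein.

Regluing $C$ by $g$ moves the twist from $\mathbb S_1$ to $\mathbb S_g$, and turns each double into another homotopy sphere. The result is the connected sum of $X_g$ with a homotopy sphere. It has the same number of basic classes as $X_g$, so the embedding is effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=\infty$ take the figure-eight cork $(C,f)$. It is Stein by \cite{Te} or Proposition~\ref{stein}. Assertion (1) is Theorem~\ref{inf}, and (2) is the main theorem of \cite{G}.

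Now let $n=2^am$ with $m$ odd, and put $\zeta=e^{2\pi i/n}$. Let a generator of $\Z_n$ act on $B^4\subset\C^2$ by $(z,w)\mapsto(\zeta^2z,\zeta^mw)$. This action is effective. Form $\bar C$ by attaching the following summands.
\begin{itemize}
\item If $m>1$, attach copies of $C_{K_m}$ along the orbit of $(0,1)$. The stabilizer of this point is $\Z_m$, acting by rotations about a fixed circle. Sum at a point of the axis in $S^3_{+1}(J_m)$, identifying the stabilizer with the group of periods so that the rotation angles match.
\item If $n$ is even, attach copies of the Akbulut cork along the orbit of $(1,0)$, whose stabilizer is $\Z_2$. Sum at a fixed point of the cork involution.
\item Attach copies of $\mathbb S$ along a free orbit.
\end{itemize}
Then $\Z_n$ acts on $\partial\bar C$ by split diffeomorphisms, and all the summands are Stein. Lemma~\ref{eff} provides $C$ and proves (2).

For (1) it suffices to consider an element $g$ of prime order $p$. If $p$ is odd, the summands preserved by $g$ are exactly the copies of $S^3_{+1}(J_m)$, and Lemma~\ref{sum} applies.

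Let $p=2$, and suppose that $g$ extends over a homology ball. It preserves the $n/2$ boundaries of Akbulut corks and interchanges the other summands in pairs. Glue $-C_i$ to the homology ball along each of these other punctured summands. We obtain a homology ball bounded by the equivariant connected sum of $n/2$ copies of the boundary of the Akbulut cork, and the involution extends over it. But this sum of involutions is strong by \cite[Theorem 1.5]{ADMT}; see also \cite[Theorem 1.2]{Mu}.
\end{proof}

\section{Weakly equivariant corks for all finite groups}
\begin{proof}[Proof of Theorem~\ref{weak}]
For each subgroup $H\subset G$ of odd prime order $p$, take copies of $C_{K_p}$ indexed by $G/H$. Take also copies of $\mathbb S$ indexed by $G$. Let $\bar C$ be the boundary sum of all these pieces with $B^4$, formed along $r$ small round balls of equal radius in $\R^3\subset S^3$.

First we realize permutations. The fundamental group of the space of unordered configurations of $r$ points in $\R^3$ is the symmetric group $\mathfrak S_r$. Move the balls along a loop by parallel translation, and apply isotopy extension. This defines a homomorphism from $\mathfrak S_r$ to the group of isotopy classes of diffeomorphisms of $S^3$ which permute the balls by translations. Permutations which preserve the types of the summands then extend to $\partial\bar C$ by identity maps.

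Next we realize $H$ inside one summand. Let $Y^\circ$ be $S^3_{+1}(J_p)$ minus an invariant ball centered on the axis. Undo the rotation $\tau$ in a collar of $\partial Y^\circ$, to get a diffeomorphism $\tau'$ which fixes $\partial Y^\circ$. Then $(\tau')^p$ is the twist along the boundary sphere, whose square is isotopic to the identity rel boundary. Since $p+1$ is even, the class of $(\tau')^{p+1}$ defines a homomorphism
\[
H\cong\Z_p\longrightarrow\pi_0\mathrm{Diff}(Y^\circ,\partial Y^\circ).
\]
On the closed manifold $S^3_{+1}(J_p)$ this class is that of $\tau$.

Conjugation by the permutations carries these classes from one summand to another. We therefore obtain a homomorphism
\[
\mathrm{Sym}(G)\times\prod_H\bigl(H^{G/H}\rtimes\mathrm{Sym}(G/H)\bigr)\longrightarrow\pi_0\mathrm{Diff}(\partial\bar C),
\]
whose image is represented by split diffeomorphisms. Map $G$ to $\mathrm{Sym}(G)$ by left multiplication. For each $H$, choose coset representatives $x_i$ and write $gx_i=x_{g(i)}h(g,i)$ with $h(g,i)\in H$. Letting $g$ send the $i$th summand to the $g(i)$th by $h(g,i)$ defines a homomorphism from $G$ to the factor indexed by $H$. Lemma~\ref{eff} now gives $C$ and the effective embedding.

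Let $g$ have odd prime order $p$. It preserves the summand indexed by the trivial coset of $\langle g\rangle$. If it preserves the summand indexed by $x_iH$, then it acts there by $x_i^{-1}gx_i\in H$, which has order $p$. So $g$ is strong by Lemma~\ref{sum}. Finally, an element whose order is not a power of $2$ has a power of odd prime order.
\end{proof}

\section{Problems}
Our arguments leave the following questions open.
\begin{prob}
For even $n>2$, is there a Stein cork with irreducible boundary satisfying Theorem~\ref{main}(1)?
\end{prob}
\begin{prob}
For which finite groups can all nontrivial elements in Theorem~\ref{weak} be made strong? Is there a $\Z^2$-cork whose nontrivial elements are all strong?
\end{prob}

\end{document}
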